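# Masur–Veech volumes of quadratic strata: a KdV formula and uniform asymptotics for many poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Masur–Veech volumes of all strata of quadratic differentials with a simple pole from one solution of the KdV hierarchy and an explicit deformation of it. We deduce a fixed-genus asymptotic formula that is uniform over all partitions, and a closed formula for $\mathcal Q_g(n,-1^N)$ in every genus. This computes the constants in the main theorem of Rafi and Zorich, proves their parity conjecture, and solves their interpolation problem.

## 1. Introduction

Let $\mathcal Q_g(m_1,\dots,m_n)$ be the stratum of quadratic differentials, not global squares, with labelled singularities of orders $m_i\ge-1$. Its complex dimension is $D=\frac12\sum(m_i+2)$. Volumes are normalized as in [AEZ, RZ] and summed over components. The number of simple poles is denoted by $N$, and
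$$v(m)=\pi^{m+1/2}\,\Gamma(\tfrac m2+1)/\Gamma(\tfrac m2+\tfrac32).$$

### Previous results

In genus zero the volume is $2\pi^2\prod v(m_i)$ [AEZ]. Eskin and Okounkov [EO] gave an algorithm for any single stratum, which Goujard [Gou] carried out in low dimension. For the principal strata there are exact formulas, recursions and fixed-genus asymptotics [DGZZ, CMS, Kaz, YZZ]. If all orders are odd, the volumes have expressions through intersection numbers [CMS, DGY, MP]. With even zeros such an expression is conjectural, and finding recursions is posed in [CM, Problem 3.9].

For non-principal strata with many poles, the best result is due to Rafi and Zorich [RZ, Theorem 1.3]. For fixed $g$ and $d_1,\dots,d_k$,
$$\operatorname{Vol}\mathcal Q_g(n,d_1,\dots,d_k,-1^N)=C_g^{p(n)}\,n^g\,v(n)\prod v(d_i)\,\bigl(1+O_{g,d}(1/n)\bigr).$$
Here $p(n)$ is the parity of $n$, and the constants are undetermined for $g\ge2$. They conjecture that $C_g^{\rm even}=C_g^{\rm odd}$, and they ask for a formula interpolating between this regime and the principal strata. They also find closed formulas for $\mathcal Q_1(n,-1^n)$ and $\mathcal Q_1(n,1,-1^{n+1})$.

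### New results

**Theorem A.** Fix $g\ge1$. As $n\to\infty$, uniformly over all $k$ and all $d_i\ge0$ with $\sum d_i^2\le n^2$,
$$\operatorname{Vol}\mathcal Q_g(n,d_1,\dots,d_k,-1^N)=\frac{2\pi^2}{g!}\Bigl(\frac n{6\pi^2}\Bigr)^g v(n)\prod v(d_i)\,\Bigl(1+O_g\Bigl(\frac1n+\frac{\sum d_i^2}{n^2}\Bigr)\Bigr).$$
In particular $C_g^{\rm even}=C_g^{\rm odd}=2\pi^2/\bigl((6\pi^2)^g\,g!\bigr)$.

For a list $\mathbf m=(m_1,\dots,m_\ell)$ of positive integers, put $N=\sum m_i+4-4g$, $\ \Omega=\sum(m_i+1)$, $\ \|\mathbf m\|=(\sum m_i^2)^{1/2}$, and
$$K_g(\mathbf m)=\frac{\prod(m_i+1)!}{(\Omega-g)!}\,\bigl\langle\tau_0^{N+g-1}\tau_{m_1+1}\cdots\tau_{m_\ell+1}\bigr\rangle_g .$$
The bracket is the Witten–Kontsevich intersection number.

**Theorem B.** Fix $g\ge1$. As $N\to\infty$, uniformly over all $\mathbf m$,
$$\operatorname{Vol}\mathcal Q_g(\mathbf m,-1^N)=2\pi^2\Bigl(\frac4{\pi^2}\Bigr)^gK_g(\mathbf m)\prod v(m_i)\,\bigl(1+O_g(1/\|\mathbf m\|)\bigr).$$
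Moreover $K_g(\mathbf m)\asymp_g\|\mathbf m\|^g$.

The exact genus-one formulas of [RZ] and [CMS] show that this order of error is attained both for $\mathbf m=(n)$ and for $\mathbf m=(1,\dots,1)$.

**Theorem C.** Let $n\ge1$ and $N=n+4-4g\ge1$. With $B_{2i}$ the Bernoulli numbers, define
$$\sum_i\alpha_iy^{2i}=\Bigl(\frac{2y}{\sin2y}\Bigr)^{\frac12}\Bigl(\frac{\tan y}y\Bigr)^{\frac{N-1}2},\qquad \sum_j\beta_jy^j=\exp\Bigl(-\frac{n+2}2\sum_{i\ge1}\frac{(4^i-2)|B_{2i}|}{2i}y^i\Bigr).$$
Then
$$\operatorname{Vol}\mathcal Q_g(n,-1^N)=\frac{4\,(2\pi)^{n+2-2g}\,\Gamma(N/2)}{(n+2)\,(n+2-2g)!}\sum_{j=0}^g\alpha_{g-j}\,\beta_j\,\Gamma\Bigl(\frac n2+2-2j\Bigr).$$

These three theorems follow from an exact result. Set
$$F=\sum_n\frac1{n!}\sum_{m_1,\dots,m_n}\frac{(D-1)!}2\operatorname{Vol}\mathcal Q(m_1,\dots,m_n)\,s_{m_1}\cdots s_{m_n},$$
where the $m_i\in\{-1,1,2,\dots\}$ are not all even. Put $s_{k-2}=2^{1-k}k\,t_k$, with $t_2=0$, and let $\xi=\zeta^2$. Define $x(\xi)=\xi+\cdots$ and $T_0,T_1,\dots$, order by order in the $t_k$, by
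$$\sum_{k\ge0}T_k\zeta^k=\sum_{k\ge1}t_k\,[x(\xi)^{k/2}]_+,\qquad E(\xi)=\xi-2\sum_{j\ge0}T_{2j}\xi^j,\tag{1}$$
$$\log x(\xi)=\int_{\mathbb R}\log\bigl(\xi-E^{-1}(p)\bigr)\frac{dp}{2\cosh^2p}.\tag{2}$$
Series are expanded at $\zeta=\infty$, $[\ ]_+$ is the polynomial part, and $E^{-1}$ is the inverse function.

**Theorem D.** There is a unique power series $\bar U$ in independent variables $T_0,T_1,\dots$ with the following properties. Write $\partial=\partial/\partial T_1$, $\ L=\partial^2+2\bar U$, and $\mathcal R=\frac14\partial^2+2\bar U+\bar U'\int_0^{T_1}$.

1. $\bar U=\pi^2T_1^2/8$ when all other $T_k$ vanish.
2. When $T_3=T_5=\dots=0$, one has $\partial\bar U/\partial T_{2j}=\mathcal R^jE'(\mathcal R)^{-1}1$ for all $j\ge0$.
3. For odd $k$, the KdV equations $\partial\bar U/\partial T_k=\partial\operatorname{res}L^{k/2}$ hold.

After the substitution (1)–(2),
$$\tfrac14\,\partial_{t_1}^2F=\bar U,\qquad \tfrac14\,\partial_{t_1}\partial_{t_k}F=\operatorname{res}\,x(L)^{k/2}\quad(k\text{ odd}).\tag{3}$$

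Here $\operatorname{res}$ is the coefficient of $\partial^{-1}$. The number of odd singularities is even, so (3) determines every volume with $N\ge1$. For example, it gives $\frac{28}{135}\pi^4$, $\frac{184}{135}\pi^4$, $\frac{136}{45}\pi^4$ and $\frac{337}{18144}\pi^{10}$ for $\mathcal Q(5,-1)$, $\mathcal Q(6,-1^2)$, $\mathcal Q(2^2,-1^4)$ and $\mathcal Q(1^6,-1^2)$. These are the known values.

**Method.** We use the pillowcase formalism of [EO], but place singularities over three corners. Equidistribution of lattice cosets then turns the Hirota equations for Schur functions into KdV equations for $e^{F/4}$. Even zeros are treated by a residue identity in the spirit of discrete Riemann–Hilbert problems [Bor]. The substitution (1) is analogous to the Lagrange inversion in [CMSZ]. We use standard facts about the KP and KdV hierarchies [Di]. All limits of formal series are coefficientwise.

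## 2. Pillowcase covers

Let $\mathbb T=\mathbb C/2\mathbb Z[i]$ and $\mathbb P=\mathbb T/\pm$. The corners of $\mathbb P$ form the group $\mathbb Z[i]/2\mathbb Z[i]$.

Fix orders $m_1,\dots,m_n\ge-1$, allowing marked points. Assign to each singularity a corner $\kappa_i$, except for $r$ of the even ones, which are assigned distinct rational non-corner points. Consider the connected covers of $\mathbb P$ on which the pullback of $dz^2$ has exactly these labelled singularities over these points. Let $\mathcal N(h)=\sum e^{-h\deg}/|\mathrm{Aut}|$ be the sum over such covers.

**Lemma 1.** If some $m_i$ is odd, then as $h\downarrow0$,
$$h^D\mathcal N(h)\to2^r4^{-D}\,\frac{(D-1)!}2\operatorname{Vol}\mathcal Q(m_1,\dots,m_n)\cdot\mathbf 1\Bigl[\sum_{m_i\text{ odd}}\kappa_i=0\Bigr].$$
If all $m_i$ are even, the covers whose differential is a square contribute $O(h^{-D-1})$, and the others contribute $O(h^{-D})$.

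*Proof.* Cut a surface along saddle connections into a flat disc with $D+1$ pairs of sides, with side vectors $z_0,\dots,z_D$. The only relation is that the sum of the $z_j$ over the pairs glued by a half-turn vanishes. The measure $\mu$ gives covolume one to the lattice $z_j\in\frac12\mathbb Z[i]$, and $\operatorname{Vol}=2D\,\mu\{\text{area}\le\frac12\}$.

A cover is the same as an odd map from the orientation double cover to $\mathbb T$ that pulls $dz$ back to the canonical one-form. Its values at the singularities are prescribed up to $2^r$ choices of sign. Given these values, the map exists exactly when each $z_j$ is congruent modulo $2\mathbb Z[i]$ to the difference of the values at its ends.

These congruences define a coset of four times the lattice, provided the differences sum to zero over the half-turn pairs. Otherwise they have no solution. An even singularity contributes nothing to this sum: its values lift to $\mathbb C$, where the sum is half of a telescoping sum around the disc. An odd singularity occurs an odd number of times as an end of a half-turn pair, so it contributes $\kappa_i$.

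Lattice point counts are asymptotic to volume [EO, §1.2; AEZ, Appendix B]. The same holds for a rational coset. Indeed, it equidistributes on compact sets, and it lies in a rescaled copy of the lattice, so no mass escapes.

The area of a cover is twice its degree. Hence each coset has $\sim4^{-D}\frac{\operatorname{Vol}}{2D}M^D$ points of degree at most $M$, and partial summation gives the first claim. The second follows in the same way, since the Abelian strata have dimension $D+1$. ∎

Let $S_\lambda(q)$ be the Schur function in the KP times $q_k$, so that the power sums are $kq_k$. Let $\delta=(0,\frac12,0,\dots)$. Call $\lambda$ *balanced* if $S_\lambda(\delta)\ne0$. For any $\lambda$, put
$$\mathsf w(\lambda)=\Bigl(\prod\text{odd hook lengths}\Big/\prod\text{even hook lengths}\Bigr)^2 .$$
Let $\mathbb E$ be expectation over balanced $\lambda$ with weight $\mathsf w(\lambda)e^{-h|\lambda|}$. Let $\Sigma_j(\lambda)$ be $j$ times the central character of a $j$-cycle, with $\Sigma_1=|\lambda|$. Define
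$$\hat\Sigma_j=h^{j+1}\Sigma_j,\qquad V=2\sum_jt_{2j}\hat\Sigma_j,\qquad\tau_\lambda(q)=S_\lambda\bigl(\delta+(h^{k/2}q_k)_k\bigr)/S_\lambda(\delta).$$
By the Frobenius formula, as in [EO, §2.1],
$$\log\mathbb E\bigl[\tau_\lambda(q^1)\tau_\lambda(q^2)\tau_\lambda(q^3)\,e^{V/h}\bigr]\tag{4}$$
is the exponential generating function of the counts $\mathcal N(h)$ with no singularity over the fourth corner. A singularity of order $k-2$ has weight $kh^{k/2}q^i_k$ over the $i$-th corner, and weight $kh^{k/2}t_k$ over a non-corner point. This remains true if $t_2$ is retained as a variable.

## 3. The scaling limit

A Maya diagram is a set $X=\{c+\lambda_i-i+\frac12\}_{i\ge1}$ with $c\in\mathbb Z$. Put $\varepsilon(a)=(-1)^{a+1/2}$, and define $P_j,\bar P_j$ by
$$\sum_{a\in X}e^{az}=\frac1z+\sum_{j\ge0}P_j\frac{z^j}{j!},\qquad\sum_{a\in X}\varepsilon(a)e^{az}=\sum_{j\ge0}\bar P_j\frac{z^j}{j!}.$$
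Then $P_0=c$ and $P_1=|\lambda|+\frac{c^2}2-\frac1{24}$. Also $\bar P_0=\frac12$ (respectively $-\frac12$) exactly when $\lambda$ is balanced and $c$ is even (respectively odd).

Extend $\mathbb E$ to all $X$ with $\bar P_0=\frac12$, using the weight $\mathsf w(\lambda)e^{-hP_1}$. Thus $c$ is a discrete Gaussian independent of $\lambda$. Put
$$y_j=h^{j+1}P_j,\quad\bar y_j=h^j\bar P_j,\quad\mathcal A_0=\mathbb R[h,y_0,y_1,\dots],\quad\mathcal A=\mathcal A_0[\bar y_1,\bar y_2,\dots].$$
Replacing $X$ by $X-c$ and keeping $y_0=hc$ gives another system of generators of these algebras. We use two published results.

* **[EO, Theorems 2 and 3].** The Taylor coefficients of $\tau_\lambda$ in the odd times lie in $\mathcal A$. The expectation of a polynomial in the $P_j(\lambda),\bar P_j(\lambda)$ is quasimodular. Hence expectations of elements of $\mathcal A$ are Laurent polynomials in $h$, up to exponentially small errors.
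* **The structure theorem of [GM].** These Taylor coefficients, which are the rescaled functions $\mathbf g_\nu$ of [EO], generate $\mathcal A$ as an $\mathcal A_0$-module.

The powers of $h$ record the weight filtration used in those papers.

Write $\operatorname{Res}$ for the coefficient of $\xi^{-1}$, and set
$$\mathsf x(\xi)=\xi\exp\Bigl(-\sum_{j\ge0}y_j\xi^{-j-1}\Bigr),\qquad G(\xi)=\xi^{-1/2}\exp\sum_{j\ge1}\frac{\bar y_j}{j\xi^j}.$$
Define $Q^\pm$ by
$$2\log Q^\pm(\xi)=\xi-\xi\log\xi+(P_0\pm\bar P_0)\log\xi-\sum_{j\ge1}\frac{P_j\pm\bar P_j}{j\xi^j}.$$
These regularize the products $\prod(\xi-a)$ over $a\in X$ with $\varepsilon(a)=\pm1$. Adding a point $a$ multiplies $Q^{\varepsilon(a)}$ by $\xi-a$. Translating $X$ by $1$ replaces $Q^\pm(\xi)$ by $Q^\mp(\xi-1)$.

**Lemma 2.** The following congruences hold modulo $h\mathcal A$.

(a) $\hat\Sigma_j\equiv-\frac1j\operatorname{Res}\mathsf x^j$. Moreover $\mathcal A_0=\mathbb R[h,y_0,\hat\Sigma_1,\hat\Sigma_2,\dots]$.

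(b) $\partial_1\partial_k\tau_\lambda(0)\equiv\operatorname{Res}\mathsf x^{k/2}G$ for odd $k$.

(c) If the odd $q_k$ vanish, then $\tau_\lambda(q)\tau_\lambda(-q)\equiv\exp\sum\mathsf b_{ij}q_{2i}q_{2j}$, with $\mathsf b_{ij}=\mathsf b_{ji}\in\mathcal A_0$ and $\mathsf b_{1j}=2\operatorname{Res}\mathsf x^j$.

*Proof.* Taylor expansion gives
$$h^{k/2}\frac{Q^\pm(\xi/h-k)}{Q^\pm(\xi/h)}\equiv\mathsf x^{k/2},\qquad\frac{Q^-(\xi/h)}{Q^+(\xi/h)}=h^{1/2}G.\tag{5}$$
With $Q=Q^+Q^-$, Frobenius' residue formula reads $\Sigma_j=-\frac1j\operatorname{Res}Q(\xi-j)/Q(\xi)$. It shows that $\hat\Sigma_j-y_j$ is a polynomial in $h,y_0,\dots,y_{j-1}$. Together with (5), this proves (a).

For (b), use the Jacobi–Trudi formula $S_\lambda=\pm\det(\mathsf h_{l_i-b})$. Here $l_i=\lambda_i-i+2r$, $\ 1\le i\le2r$, $\ 0\le b<2r$, and $r$ is large. At $\delta$ the entry $\mathsf h_{l-b}$ vanishes unless $l\equiv b\pmod 2$. In that case it is a monic polynomial in $l$ of degree $\lfloor b/2\rfloor$, divided by $(2\lfloor l/2\rfloor)!!$.

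The derivative $\partial_k$ is the sum of the replacements $l_i\to l_i-k$. The derivative $\partial_1$ can instead be computed by changing the last column index to $b=2r$. Each resulting determinant factors into two Vandermonde determinants. For odd $k$ we get
$$\frac{\partial_1\partial_kS_\lambda}{S_\lambda}(\delta)=\sum_{l_i\text{ odd}}(l_i-1)(l_i-3)\cdots(l_i-k+2)\frac{\prod_{l_j\text{ even}}(l_i-k-l_j)}{\prod_{l_j\text{ odd},\,j\ne i}(l_i-l_j)}=\operatorname{Res}\frac{Q^-(\xi-k)}{Q^+(\xi)}.$$
Now (5) gives (b).

For (c), restrict to the even times. The determinant splits into two blocks, each a Schur function whose $j$-th time is $q_{2j}$. Let $f$ be the logarithm of one block, and let $\partial_j$ now refer to its times. The same computation gives
$$\partial_jf(\delta)=-\frac1{2j}\operatorname{Res}\frac{Q^\pm(\xi-2j)}{Q^\pm(\xi)},\qquad\text{so}\qquad h^{j+1}\partial_jf(\delta)\equiv-\frac1{2j}\operatorname{Res}\mathsf x^j .$$
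By homogeneity, $\partial_1^p\partial_jf(\delta)$ is a constant multiple of $\partial_jf(\delta)$. For $p=1$ the constant is $-2j$.

The KP equations express $\partial_i\partial_jf$ as a polynomial of weight $i+j$ in the quantities $\partial_1^p\partial_lf$ with $p\ge1$, where $\partial_1^p\partial_lf$ has weight $p+l$. By induction, $\partial_{j_1}\cdots\partial_{j_n}f$ is such a polynomial, and each of its monomials has $\sum(p-1)\ge n-2$. Therefore $h^{\sum j_i}\partial_{j_1}\cdots\partial_{j_n}f(\delta)$ lies in $\mathcal A_0+h\mathcal A$ for $n=2$, and in $h\mathcal A$ for $n\ge3$. The linear terms cancel in $\log\tau_\lambda(q)+\log\tau_\lambda(-q)$, and (c) follows. ∎

**Lemma 3.** Let $W$ be a formal series in auxiliary variables, without constant term and with coefficients in $\mathcal A_0$. For $H\in\mathcal A$ the limit
$$\langle H\rangle_W=\lim_{h\to0}\mathbb E[He^{W/h}]/\mathbb E[e^{W/h}]$$
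exists. It satisfies $\langle YH\rangle_W=\langle Y\rangle_W\langle H\rangle_W$ for $Y\in\mathcal A_0$. It is unchanged if $W$ is replaced by $W^{\rm lin}=\sum_j\langle\partial W/\partial y_j\rangle_W\,y_j$.

*Proof.* We claim that the joint cumulants satisfy
$$\kappa(Y_1,\dots,Y_n,H)=O(h^n)\qquad(Y_i\in\mathcal A_0,\ H\in\mathcal A).\tag{6}$$
Suppose the $Y_i$ are among the $\hat\Sigma_j$, and $H$ is a $\hat\Sigma_j$ or a Taylor coefficient of $\tau_\lambda$ in the odd times. Then (6) follows from (4) and Lemma 1. We may also allow $y_0$: it is independent of $\lambda$, its variance is $\sim h$, and its other cumulants are exponentially small.

General elements are sums of products of these, with at most one factor outside $\mathcal A_0$. By the Leonov–Shiryaev formula, a cumulant of products is a sum over partitions of the factors that connect all $n+1$ arguments. A block of size $b$ contributes $O(h^{b-1})$, and connectedness forces $\sum(b-1)\ge n$. This proves (6).

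Bounded Laurent polynomials in $h$ converge, so the limits exist. The bound (6) persists under the tilt $e^{W/h}$. This gives the factorization, and shows that $\lim h^{-1}\operatorname{Cov}(Y,H)$ obeys the Leibniz rule in $Y$.

Now put $Z=W^{\rm lin}-W$ and tilt by $W+sZ$. Then
$$\frac d{ds}\langle H\rangle_s=\sum_j\langle\partial Z/\partial y_j\rangle_s\,\lim h^{-1}\operatorname{Cov}_s(y_j,H).$$
If all $\langle y_j\rangle_s$ agree with $\langle y_j\rangle_0$ up to some order in the auxiliary variables, then the right side vanishes up to the next order. By induction it vanishes identically. ∎

For independent variables $T_{2j}$, write $\langle\ \rangle_E$ for the limit with $W=2\sum T_{2j}y_j$. Put $x=\langle\mathsf x\rangle_V$. By Lemma 2(a), $\partial\hat\Sigma_j/\partial y_i\equiv[\xi^i]\,\mathsf x^j$. So Lemma 3 gives
$$\langle\ \rangle_V=\langle\ \rangle_E\quad\text{with }T_{2j}\text{ given by (1)}.\tag{7}$$

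We check that this $x$ satisfies (2). By Lemma 1, only covers whose differential is a square contribute to $\langle\hat\Sigma_j\rangle_V$. Such a cover lifts in two ways to a cover of $\mathbb T$ of half the degree, and each branch point has two lifts. Hence $\langle\hat\Sigma_j\rangle_V$ is also the limiting mean of $\hat\Sigma_j$ for the weight $e^{-2hP_1+2V/h}$ on all Maya diagrams. In both ensembles $y_0$ has mean zero.

For the weight $e^{-2hP_1}$ the sites are independent, so (6) holds on $\mathcal A_0$ and we may linearize as in Lemma 3. The site $a$ is then occupied with probability $1/(1+e^{2E(ha)})$. Passing to Riemann sums gives
$$(j+1)\langle y_j\rangle_V=\int E^{-1}(p)^{j+1}\frac{dp}{2\cosh^2p},$$
which is (2).

## 4. Proof of Theorem D

Uniqueness of $\bar U$ is clear. Put $\theta=e^{F/4}$. It is an even function of the odd times, and the even $t_k$ are parameters. Write $t=t_1$ and $U=\partial_t^2\log\theta$.

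**Step 1: the KdV equations.** In (4) take $q^1=q$, $\ q^2=-q$ and $q^3=2q'$, where $q'$ has only odd components. Subtract $\log\mathbb E[e^{V/h}]$.

The limit in Lemma 1 does not depend on which corner carries an even singularity. So the even components of $q$ cancel among covers that have an odd singularity. The indicator in Lemma 1 equals $\frac14\sum_\chi\prod_{m_i\text{ odd}}\chi(\kappa_i)$, summed over the four characters of the group of corners. These covers therefore contribute
$$2\log\theta(q')+\log\theta(q'+q_{\rm odd})+\log\theta(q'-q_{\rm odd}).$$
The remaining covers are accounted for by Lemma 2(c). Define
$$\hat\tau(q)=\theta(q_{\rm odd})\exp\Bigl(\tfrac12\sum\langle\mathsf b_{ij}\rangle_V\,q_{2i}q_{2j}\Bigr).$$
We obtain
$$\lim_{h\to0}\frac{\mathbb E[\tau_\lambda(q)\tau_\lambda(-q)\tau_\lambda(2q')e^{V/h}]}{\mathbb E[e^{V/h}]}=\theta(q')^2\,\hat\tau(q'+q)\,\hat\tau(q'-q).\tag{8}$$

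Every $\tau_\lambda$ is a KP tau function. The Hirota equations are finite linear relations among the Taylor coefficients of $\tau_\lambda(q)\tau_\lambda(-q)$, so they pass to (8). Giving $q'$ even components multiplies $\hat\tau(q'+q)\hat\tau(q'-q)$ by a factor independent of $q$. Thus $\hat\tau$ is a KP tau function.

Let $\mathcal L$ be its Lax operator, and let $\psi$ be its wave function, so $\mathcal L\psi=z\psi$. Put $L=\partial_t^2+2U$. Sato's formula gives
$$L\psi=\partial_{q_2}\psi=\Bigl(z^2-\sum_{j\ge1}\frac{\operatorname{Res}x^j}{j}z^{-2j}\Bigr)\psi .$$
By Lagrange inversion, the eigenvalue is the inverse function of $x$ evaluated at $z^2$. Hence $\mathcal L^2=x(L)$, and
$$\partial_{t_1}\partial_{t_k}\log\theta=\operatorname{res}\mathcal L^k=\operatorname{res}x(L)^{k/2}\qquad(k\text{ odd}).\tag{9}$$
In particular $U$ solves the KdV hierarchy in the odd times $T_k$ of (1).

**Step 2: the initial condition.** For a potential $U(t)$, let
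$$\mu=\zeta-U\zeta^{-1}+\tfrac12U'\zeta^{-2}-(\tfrac14U''+\tfrac12U^2)\zeta^{-3}+\cdots\tag{10}$$
solve $\mu'+\mu^2+2U=\xi$. The resolvent $\sum_{k\ge-1\text{ odd}}\operatorname{res}(L^{k/2})\,\xi^{-k/2-1}$ is the reciprocal of the part of $\mu$ that is odd in $\zeta$.

If $U$ is even in $t$, then $\mu|_{t=0}$ is odd in $\zeta$. Moreover $\operatorname{res}L^{j+1/2}$ equals $4^{-j}U^{(2j)}$ plus a polynomial in lower derivatives. So $U\mapsto1/\mu|_{t=0}$ is a bijection from even power series onto series $\xi^{-1/2}(1+c_1\xi^{-1}+c_2\xi^{-2}+\cdots)$.

Our $U$ is even when $t_3=t_5=\dots=0$. By (8) with $q=0$, the limiting mean of $\tau_\lambda(q')$ is $\theta(q'/2)^4$. Comparing Lemma 2(b) with (9) gives
$$\operatorname{Res}x^{k/2}\langle G\rangle_V=\operatorname{Res}x^{k/2}/\mu|_{t=0}\qquad\text{for all odd }k.$$
Hence $1/\mu|_{t=0}=\langle G\rangle_V$.

For independent $T_{2j}$, define $\bar U$ to be the even potential with $1/\mu|_{t=0}=\langle G\rangle_E$, extended by the KdV flows. Then (7) and (9) give (3). Property 3 holds by definition. Property 1 holds because the only stratum without zeros is $\mathcal Q(-1^4)$, of volume $2\pi^2$. It remains to prove property 2.

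**Step 3: a residue identity.** Let $\nabla=\partial_{T_{2j+2}}-\xi\,\partial_{T_{2j}}$. We claim that
$$\nabla\log\langle G\rangle_E\ \text{ does not depend on }\xi.\tag{11}$$
Give every Maya diagram the weight $\mathsf w(\lambda)\exp(-hP_1+2h^{-1}\sum T_{2i}y_i)$. Let $Z_b[f]$ be the weighted sum of $f$ over diagrams with $\bar P_0=b$. With $M_X=Q^+(\xi/h)/Q^-(\xi/h)$, put
$$Z=Z_{\frac12}[1],\quad A=Z_{\frac12}[M^{-1}],\quad B=Z_{\frac12}[M],\quad A^*=Z_{-\frac12}[M],\quad C=Z_{\frac32}[M^{-1}].$$
The sum $C$ is needed only as a formal series, graded by $P_1$, and will be eliminated.

Cut all diagrams off at a common low level. By the hook formula, $\mathsf w$ is a product of one-point factors and of $\prod_{a<b}|a-b|^{2\varepsilon(a)\varepsilon(b)}$ over the points of $X$.

Consider the finitely many pairs $(X,X')$ with a given intersection and a given symmetric difference $\{a_i\}$. Put $\eta_i=\varepsilon(a_i)$ if $a_i\in X$, and $\eta_i=-\varepsilon(a_i)$ otherwise. Then $\sum\eta_i=\bar P_0(X)-\bar P_0(X')$. Up to a common factor, the product of the two weights with $M_{X'}/M_X$ is
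$$\prod_{i<l}|a_i-a_l|^{\eta_i\eta_l}\prod_i(\xi/h-a_i)^{-\eta_i}.$$

This has a pole at $\xi=ha_i$ only if $\eta_i=1$. In the residue, the factors involving $a_i$ cancel up to a sign independent of $\eta$. So the residue is unchanged when all the other $\eta_l$ are reversed. This reversal exchanges $\sum\eta_l=0$ with $\sum\eta_l=2$. The poles therefore cancel within each group of terms of $AB-CA^*$, and letting $\xi\to\infty$ gives
$$AB-CA^*=Z^2.\tag{12}$$

Next apply $\nabla$ to the weight of $X$ and $-\nabla$ to the weight of $X'$. This inserts the factor $2\sum_l\varepsilon(a_l)\eta_l(ha_l)^j(ha_l-\xi)$. At $\xi=ha_i$, this factor changes sign under the reversal. Hence
$$(B\nabla A-A\nabla B)+(A^*\nabla C-C\nabla A^*)$$
is a polynomial in $\xi$. Add the identity obtained by applying $\nabla$ to (12), divide by $2Z^2$, and eliminate $C$. We find that
$$\nabla\log A^*+\frac{AB}{Z^2}\,\nabla\log\frac A{A^*}$$
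is a polynomial in $\xi$.

Coefficient by coefficient, $A$ and $A^*$ sum the same polynomial in $c$ against $e^{-hc^2/2}$, over even and odd $c$ respectively. By Poisson summation, $A/A^*-1$ is exponentially small. So the coefficients of negative powers of $\xi$ in $\nabla\log(A/Z)$ tend to zero. By (5), $h^{-1/2}A/Z\to\langle G\rangle_E=\xi^{-1/2}(1+O(\xi^{-1}))$. This proves (11).

**Step 4: the recursion for even times.** Set $T_3=T_5=\dots=0$, write $t=T_1$, and let $\mu$ be the series (10) for $\bar U$. Write
$$\psi=\exp\int_0^t\mu=\psi_1+\mu|_{t=0}\,\psi_2,$$
where $\psi_1,\psi_2$ solve $L\psi=\xi\psi$ with the standard initial data at $t=0$. Their Taylor coefficients are polynomials in $\xi$.

The Wronskian identity gives $1=\psi\psi_2'-\psi'\psi_2$ and $\mu|_{t=0}=\psi'\psi_1-\psi\psi_1'$. By (11), it follows that $\nabla\psi=a\psi+b\psi'$, where the Taylor coefficients of $a$ and $b$ are polynomials in $\xi$. That is,
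$$\nabla\int_0^t\mu=a+b\mu .$$
The polynomial part in $\zeta$ of the right side determines $a$ and $b$. By (10), both are independent of $\xi$, and $b=\int_0^t\partial_{T_{2j}}\bar U$. Compare coefficients of $\zeta^{-1}$ and differentiate in $t$:
$$\partial_{T_{2j+2}}\bar U=\tfrac14b'''+2\bar Ub'+\bar U'b=\mathcal R\,\partial_{T_{2j}}\bar U.\tag{13}$$

**Step 5: translation.** Write $E'(\xi)=\sum e_j\xi^j$. The derivative in $c$ of the logarithm of the weight is $2T_0-\sum e_jy_j$. Also $\partial_cG=-h\,\partial_\xi G$. Up to exponentially small errors we may integrate by parts in $c$. This gives
$$\sum_je_j\operatorname{Cov}(y_j,G)=-h\,\partial_\xi\mathbb E\,G$$
in the tilted ensemble. Hence $\sum e_j\partial_{T_{2j}}\langle G\rangle_E=-2\partial_\xi\langle G\rangle_E$.

Adding a constant $\epsilon$ to the potential replaces $\xi$ by $\xi-2\epsilon$ in $\mu$. Therefore $\sum e_j\partial_{T_{2j}}\bar U=1$. With (13), this is property 2. ∎

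## 5. Proof of Theorem C

Work on the $t$-axis, where $L=\partial^2+\omega^2t^2$ with $\omega=\pi/2$. Put $W_k=\operatorname{res}L^{k/2}$ for odd $k$, and $W_k=\int_0^t\mathcal R^{k/2}1$ for even $k\ge0$. Put $W_k=0$ for $k\le-2$. For $k\ge-1$ of either parity we have the Lenard relation
$$W_{k+2}'=\tfrac14W_k'''+\omega^2t^2W_k'+\omega^2tW_k.$$
Let $\alpha_i(a)=[y^{2i}]\,(2y/\sin2y)^{1/2}(\tan y/y)^a$. We claim that
$$W_k=\sum_{\substack{i\ge0\\2a=k+1-4i\ge0}}\frac{\Gamma(k/2+1)}{\sqrt\pi\,\Gamma(a+1)}\,\alpha_i(a)\,\omega^{2a+2i}\,t^{2a}.\tag{14}$$

For odd $k$, this is Mehler's formula for the diagonal of the heat kernel:
$$\sum_{j\ge0}\frac{\sqrt\pi\,s^j}{\Gamma(j+\frac12)}W_{2j-1}=\Bigl(\frac{2\omega s}{\sin2\omega s}\Bigr)^{1/2}e^{\omega t^2\tan\omega s}.$$
The Lenard relation for odd $k$ then reads
$$(2a+4i+1)\,\alpha_i(a+1)=(2a+1)\,\alpha_i(a)+(2a+3)\,\alpha_{i-1}(a+2).$$
This is a polynomial identity in $a$, so it also holds for half-integers. At $a=-\frac12$ the first term on the right vanishes. Thus (14) follows for even $k$ by induction from $W_0=t$.

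Now let $k=n+2$. Since $\int p^{2i}\frac{dp}{2\cosh^2p}=\omega^{2i}(4^i-2)|B_{2i}|$, formula (2) gives $x^{k/2}=\sum\beta_j\omega^{2j}\zeta^{k-4j}$. Theorem D yields
$$\tfrac14\,\partial_t\partial_{t_k}F=\sum_j\beta_j\omega^{2j}W_{k-4j}.$$
For even $k$ there is no integration constant, because both sides are odd in $t$.

The coefficient of $t^{N-1}$ on the left is
$$\frac{k\,(n+2-2g)!}{2^{k+2}\,(N-1)!}\operatorname{Vol}\mathcal Q_g(n,-1^N).$$
Insert (14) on the right, and use $(N-1)!=2^{N-1}\pi^{-1/2}\Gamma(\frac N2)\Gamma(\frac{N+1}2)$. This gives Theorem C. ∎

## 6. Reduction to intersection numbers

For a function $u(t)$ with inverse $t=\Phi(u)$, and for $g\ge1$, put
$$\mathcal U_g[u]=\sum_{n\ge1}\frac{(u')^{2g+n}}{n!}\sum_{\substack{j_1,\dots,j_n\ge2\\\sum(j_i-1)=3g-1}}\langle\tau_0^2\tau_{j_1}\cdots\tau_{j_n}\rangle_g\prod_i\bigl(-\Phi^{(j_i)}(u)\bigr).\tag{15}$$
This is a polynomial in $1/u',u'',u''',\dots$. It has degree $1-g$ in $u$ and total order $2g$ in $\partial_t$.

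By the Itzykson–Zuber formula [IZ, DZ], $\mathcal U_g=\partial_t^2\mathcal F_g$, where $\mathcal F_g$ depends only on $u',u'',\dots$. If $u=t+\sum_{j\ge1} a_ju^j/j!$, then $\mathcal F_g$ is the genus-$g$ Witten–Kontsevich potential at the times $(t,a_1,a_2,\dots)$.

Write $u=\pi^2r^2/2$. For a function $\eta(u)$, let $\delta_\eta$ be the variation $\delta u=4\partial_t\eta(u)$. Define
$$\mathcal U=\tfrac14\Bigl(u+\sum_{g\ge1}4^g\,\mathcal U_g[u]\Bigr),\qquad\mathcal H[\eta]=\eta+\tfrac14\sum_{g\ge1}4^g\,\partial_t\delta_\eta\mathcal F_g,$$
so that $\delta_\eta\mathcal U=\partial_t\mathcal H[\eta]$. Put $\eta_k=2^{-k-1}v(k)r^{k+1}$.

The Witten–Kontsevich theorem [Kon], in its quasi-triviality form [DZ], states that
$$\operatorname{res}(\partial^2+2\mathcal U)^{k/2}=\mathcal H[\eta_k]\qquad(k\text{ odd}).$$
Put $\mathcal D=4\frac d{du}=\frac4{\pi^2r}\partial_r$. The Lenard relation then gives
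$$(\tfrac14\partial^3+2\mathcal U\partial+\mathcal U')\,\mathcal H[\eta]=\partial\mathcal H[\tilde\eta],\qquad\text{where }\mathcal D\tilde\eta=(r\partial_r+1)\eta.\tag{16}$$
At first this holds for $\eta$ polynomial in $u$. It extends to all $\eta$, because in each genus it involves only finitely many derivatives of $\eta$.

Give $\zeta$ and $r$ degree $1$, and give $t_k$ and $T_k$ degree $2-k$. The genus-$g$ part $F_g$ of $F$ then has degree $4-4g$. Let $J_j$ denote any series
$$\sum_{m\ge1}c(m)\,v(m)\,s_m\,r^m\qquad\text{with }c(m)=O(m^j).$$

**Proposition 4.** We have $\frac14\partial_t^2F=\mathcal U$, where $r$ solves
$$t=r-\sum_{m\ge1}v(m)s_mr^{m+1}+\sum_{g\ge1}\Psi_g(r).\tag{17}$$
Each $\Psi_g$ is a finite linear combination of terms $r^{1-4g}J_1\cdots J_1$ and $r^{1-4g}J_1\cdots J_1J_g$. The product of factors $J_1$ may be empty.

*Proof.* By properties 1–3, $\bar U$ is a sum of parts of degrees $2-4g$ with $g\ge0$. Work in $\mathbb R((T_1^{-1}))[[T_k:k\ne1]]$. We can solve $\mathcal U=\bar U$ uniquely for $r=T_1+\cdots$, genus by genus. Let $T_1=\Psi(r)$ be the inverse function.

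The linearization of $\mathcal U$ is injective, by the same triangularity. So $\partial_{T_k}\bar U=\partial\mathcal H[\eta]$ implies $\partial_{T_k}\Psi=-\mathcal D\eta$. Put $f_k=\mathcal D\eta_k$. Explicitly,
$$f_0=\frac4{\pi^2r},\qquad f_k=2^{1-k}k\,v(k-2)\,r^{k-1}\quad(k\ge1).$$
Property 3 gives $\partial_{T_k}\Psi=-f_k$ for odd $k\ge3$.

Now set $T_3=T_5=\dots=0$, so that $\Psi$ is odd in $r$. On odd series, let $\mathcal D^{-1}$ be the odd primitive, and let $\Lambda=(r\partial_r+1)\mathcal D^{-1}$. Then
$$\Lambda r^a=\frac{\pi^2}4\,\frac{a+3}{a+2}\,r^{a+2},\qquad\Lambda f_{2j}=f_{2j+2},\qquad\mathcal Df_{2j+2}=(2j+2)f_{2j}.$$
By (16), $\mathcal R$ acts on $\partial\mathcal H[\mathcal D^{-1}f]$ by $f\mapsto\Lambda f$. The constant $1$ corresponds to $f=\mathcal D\Psi$. So property 2 becomes
$$\partial_{T_{2j}}\Psi=-\Lambda^jE'(\Lambda)^{-1}\mathcal D\Psi .$$

Both $\Lambda$ and $\mathcal D$ preserve the space of series in $r^{-3},r^{-5},\dots$. Modulo this space the initial value is $\Psi=r$, and the unique solution is $\frac12E(\Lambda)f_0=r-\sum T_{2j}f_{2j}$. Restoring the odd times, $r$ solves
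$$r-\sum_{k\ge0}T_kf_k(r)+\Psi^-(r)=0,$$
where $\Psi^-$ contains only powers $r^a$ with $a\le-3$.

Now substitute (1). A monomial $\prod s_{m_i}$ occurs in $\langle\hat\Sigma_j\rangle_V$ only if $2j+2+\sum m_i=4g$, where $g\ge1$ is the genus of the covers counted. So $x/\xi$ equals $1$ plus parts of degree $-4g$, each a polynomial in $\xi^{-1}$ and the $s_m$. The part of $(x/\xi)^{k/2}$ of degree $-4g$ is therefore such a polynomial, with coefficients $O(k^g)$.

We have $t_kf_k=v(m)s_mr^{m+1}$ for $m=k-2$, and $f_{k-b}=O_b(1)\,r^{-b}f_k$. So the terms coming from $\sum T_kf_k$ have the stated form. Finally, by homogeneity, $\Psi^-$ has finitely many monomials of each degree $1-4g$, and none with $g=0$. ∎

## 7. Proofs of Theorems B and A

### The dominant term

Let $R$ solve $R=t+\sum v(m)s_mR^{m+1}$, and put
$$\Delta=\partial_tR=\Bigl(1-\sum(m+1)v(m)s_mR^m\Bigr)^{-1}.$$
From now on the series $J_j$ are evaluated at $R$. Consider monomials $R^a\Delta^eJ_{j_1}\cdots J_{j_n}$, with $a,e\in\mathbb Z$ and $j_i\ge1$. Such a monomial has *type*
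$$\Bigl(\sum(j_i-1),\ e-n'\Bigr),\qquad n'=\#\{i:j_i\ge2\}.$$
Let $\mathcal O(\alpha,\beta)$ be the span of the monomials whose type is at most $(\alpha,\beta)$ in both entries. Types add under multiplication.

We have $\partial_t\Delta=\Delta^3J_2/R$ and $\partial_tJ_j=\Delta J_{j+1}/R$. So $\partial_t$ maps $\mathcal O(\alpha,\beta)$ into $\mathcal O(\alpha+1,\beta+1)$.

**Lemma 5.** For $g\ge1$ we have $\mathcal U_g[R]\in\mathcal O(3g-1,2g)$ and
$$\partial_t^2F_g-4^g(\pi^2R)^{1-g}\,\mathcal U_g[R]\in\mathcal O(3g-2,2g).$$

*Proof.* The first claim is visible in (15). Put $u_0=\pi^2R^2/2$. Lagrange inversion of (17) gives
$$u=u_0+\sum_{n\ge1}\frac{(-1)^n}{n!}\partial_t^{n-1}\Bigl(u_0'\,\bigl(\textstyle\sum_p\Psi_p(R)\bigr)^n\Bigr).$$
Here $\Psi_p(R)\in\mathcal O(p-1,0)$ and $u_0'\in\mathcal O(0,1)$. So the genus-$p$ part $u_p$ lies in $\mathcal O(p-1,p)$ for $p\ge1$. Hence
$$\partial_t^ju_p\in\mathcal O(j+p-1,\,j+p)\quad(j\ge1,\ p\ge0),\qquad 1/u_0'\in\mathcal O(0,-1).$$

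It follows that the genus-$g$ part of $\mathcal U_\gamma[u]$ lies in $\mathcal O(2\gamma+g-1,\gamma+g)$. For $\gamma<g$ this belongs to the remainder, as does $u_g$.

For $\gamma=g$, note that $u_0'=\pi^2RR'$, and that $\partial_t^ju_0-\pi^2R\,\partial_t^jR\in\mathcal O(j-2,j)$ for $j\ge2$. Now use that $\mathcal U_g$ has degree $1-g$. ∎

### Coefficient estimates

Fix $\mathbf m$ with $N$ large. Put $\sigma=\|\mathbf m\|$ and $\rho=\Omega/\sigma\ge1$. Write $y^{\underline p}$ for the falling factorial. For $H$ homogeneous of degree $a$, define
$$[H]=\frac{(\Omega-\ell+a)!}{(\Omega+a)!\,\prod v(m_i)}\,\partial_{s_{m_1}}\cdots\partial_{s_{m_\ell}}H\,\Big|_{t=1,\ s_1=s_2=\dots=0}.$$

Let $H=R^a\Delta^eJ_{j_1}\cdots J_{j_n}$, and let $c_1,\dots,c_n$ be the coefficient sequences of the factors $J$. With $\varphi(t)=\sum v(m)s_mt^{m+1}$, Lagrange's formula says $\Delta\,f(R)=\sum_p\partial_t^p(f\varphi^p)/p!$. Expanding $\Delta^{e-1}$ binomially, we get
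$$[H]=\sum_{p\ge0}\frac{\binom{p+e-2}p}{(\Omega+a)^{\underline{n+p}}}\sum_{\substack{i_1,\dots,i_{n+p}\\\text{distinct}}}\ \prod_{l\le n}c_l(m_{i_l})\prod_{l>n}(m_{i_l}+1).\tag{18}$$

**Lemma 6.** Let $H\in\mathcal O(\alpha,\beta)$ be homogeneous, with $\beta\ge2$, and fix $b\in\mathbb Z$. Uniformly in $\mathbf m$,
$$[H]=O(\sigma^\alpha\rho^{\beta-1}),\qquad[R^bH]-[H]=O(\sigma^{\alpha-1}\rho^{\beta-1}).$$
Moreover $[\mathcal U_g[R]]\asymp_g\sigma^{3g-1}\rho^{2g-1}$.

*Proof.* Take an urn with $m_i+1$ balls of colour $i$. Let $\pi_p$ be the probability that $p$ balls drawn without replacement have distinct colours. It is nonincreasing in $p$.

Select each ball independently with probability $\vartheta=p/(2\Omega)$. With probability at least $\frac12$, at most $p$ balls are selected. Hence
$$\pi_p\le2\prod_i(1-\vartheta)^{m_i}(1+m_i\vartheta)\le2\exp\Bigl(-c\sum_i\min(m_i\vartheta,\,m_i^2\vartheta^2)\Bigr)\le Ce^{-c'p/\rho}.$$
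The last step uses $\sum\min(z_i,z_i^2)\ge\min(\|z\|,\|z\|^2)$ for $z_i\ge0$.

In (18) we have $n+p\le\ell\le\Omega/2$. So the denominator is comparable to $\Omega^n\,\Omega^{\underline p}$. The binomial coefficient is $O((p+1)^{\beta+n'-2})$. Also $\sum m_i\le\Omega$, and $\sum m_i^j\le\sigma^j$ for $j\ge2$. Thus
$$|[H]|\le C\sigma^\alpha\rho^{-n'}\sum_p(p+1)^{\beta+n'-2}\pi_p\le C'\sigma^\alpha\rho^{\beta-1}.$$

Changing $a$ to $a+b$ multiplies the $p$-th term by $1+O((p+1)/\Omega)$. Since $\rho/\Omega=1/\sigma$, this gives the second bound.

It remains to prove the lower bound. All terms of $[\mathcal U_g[R]]$ are nonnegative, and the intersection numbers in (15) are positive. Let $p\le c_0\rho$, with $c_0=c_0(g)$ small. By a union bound, with probability at least $\frac12$ the $p$ balls have distinct colours and avoid any $3g$ prescribed colours. So the term $(j_1,\dots,j_n)$ of (15) contributes at least
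$$c\,\Omega^{-n}\rho^{2g+n-1}\sum_{i_1,\dots,i_n\text{ distinct}}\ \prod_l(m_{i_l}+1)^{\underline{j_l}}.$$

If $\max m_i^2\ge\sigma^2/(6g)$, take $n=1$ and $j_1=3g$. Otherwise take $n=3g-1$ and all $j_l=2$, so that the last sum is at least $(\sigma^2/2)^n$. In both cases the last sum is at least $c\,\sigma^{3g-1+n}$, which gives the lower bound. ∎

### Proof of Theorem B

By the definition of $F$ and the Itzykson–Zuber formula,
$$[\partial_t^2F_g]=\frac{(\Omega+1-2g)!}{(\Omega+2-4g)!}\cdot\frac{\operatorname{Vol}\mathcal Q_g(\mathbf m,-1^N)}{2\prod v(m_i)},\qquad[\mathcal U_g[R]]=\frac{(\Omega-g)!}{(\Omega+1-3g)!}\,K_g(\mathbf m).\tag{19}$$
Both factorial ratios are $\Omega^{2g-1}(1+O(1/\Omega))$. Lemma 6 therefore gives $K_g\asymp\sigma^g$. Lemmas 5 and 6 give
$$[\partial_t^2F_g]=4^g\pi^{2-2g}\,[\mathcal U_g[R]]\,\bigl(1+O(1/\sigma)\bigr).$$
Since $\Omega\ge\sigma$, Theorem B follows. ∎

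### Proof of Theorem A

A marked point multiplies the volume by $v(0)=2$, so we may assume all $d_i\ge1$. Take $\mathbf m=(n,d_1,\dots,d_k)$ and put $\epsilon=\sum d_i^2/n^2\le1$. Then $\sigma\asymp n$.

Apply (18) to (15). Consider the terms in which some factor $\Phi^{(j)}$ is assigned to one of the $d_i$. Since $\sum d_i^j\le\epsilon\sigma^j$ for $j\ge2$, the proof of Lemma 6 shows that they make a relative contribution $O(\epsilon)$.

Only the term with the single factor $\Phi^{(3g)}$, assigned to $n$, remains. Recall that $\langle\tau_0^2\tau_{3g}\rangle_g=1/(24^gg!)$. With $A=\Omega+1-3g$ and $B=\Omega-n-1$, this term equals
$$\frac{(n+1)^{\underline{3g}}}{24^g\,g!}\sum_p\binom{p+2g-1}p\frac{\nu_p}{A^{\underline{p+1}}}.$$
Here $\nu_p$ counts sequences of $p$ balls with distinct colours, none of the first colour. A union bound gives
$$0\le B^{\underline p}-\nu_p\le\binom p2(B-2)^{\underline{p-2}}\sum d_i(d_i+1).$$

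The Chu–Vandermonde identity gives
$$\sum_p\binom{p+b-1}p\frac{B^{\underline p}}{A^{\underline{p+1}}}=\frac{(A+b-1)!\,(A-B-1)!}{A!\,(A-B+b-1)!}.$$
Applied with $(A-2,B-2,2g+2)$, it shows that replacing $\nu_p$ by $B^{\underline p}$ causes a relative error $O(\epsilon)$. Applied with $(A,B,2g)$ and combined with (19), it gives
$$K_g(\mathbf m)=\frac{(n+1)^{\underline g}}{24^g\,g!}\bigl(1+O_g(\epsilon)\bigr).$$
Theorem B now gives Theorem A. ∎
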